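\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\numberwithin{equation}{section}

\def\hf{\mathcal{F}}
\def\ha{\mathcal{A}}
\def\hu{\mathcal{U}}
\def\hv{\mathcal{V}}
\def\hw{\mathcal{W}}
\def\hx{\mathcal{X}}
\def\hy{\mathcal{Y}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\title{A short proof of the exact Erd\H{o}s-Ko-Rado Theorem\\ for 3-wise $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $t\geq 42$, Frankl and Wang found the precise range of $n$ in which the $t$-star is a largest 3-wise $t$-intersecting family of $k$-subsets of an $n$-set. We give a short elementary proof of their theorem, valid for all $t\geq 28$. It consists of two applications of one exchange argument, and shifting is the only tool quoted without proof.
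\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and write $\binom{[n]}{k}$ for the collection of its $k$-subsets. For $F\subset[n]$ and $0\leq p\leq n$, let $d_F(p)=|[p]\setminus F|$ count the points of $[p]$ missed by $F$.

\begin{definition}
A family is $r$-wise $t$-intersecting if any $r$ of its members, repetitions allowed, have at least $t$ common points. The largest size of such a family in $\binom{[n]}{k}$ is denoted by $g(n,k,r,t)$.
\end{definition}

The $k$-sets containing $[t]$ form the \emph{$t$-star}, which shows that $g(n,k,r,t)\geq\binom{n-t}{k-t}$. For $r=2$ the range of equality is classical.

\begin{theorem}[\cite{EKR}, \cite{F78}, \cite{W84}]
If $k\geq t\geq1$ and $n\geq (t+1)(k-t+1)$, then $g(n,k,2,t)=\binom{n-t}{k-t}$.
\end{theorem}

For $r=3$ the natural candidates are the Frankl families
\[
\ha_s=\left\{F\in\binom{[n]}{k}\colon d_F(t+3s)\leq s\right\},\qquad 0\leq s\leq \frac{n-t}{3}.
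\]
Each of them is 3-wise $t$-intersecting, and $\ha_0$ is the $t$-star. For $n>k\geq t+2$ we have
\[
|\ha_1\setminus\ha_0|=t\binom{n-t-3}{k-t-2},\qquad
|\ha_0\setminus\ha_1|=3\binom{n-t-3}{k-t-1}+\binom{n-t-3}{k-t}.
\]
Dividing by $\binom{n-t-3}{k-t-2}$, we see that $|\ha_1|\leq|\ha_0|$ if and only if
\begin{equation}\label{eq-threshold}
(x-1)(x+3y-2)\geq ty(y-1),\qquad\mbox{where } x=n-k,\ y=k-t.
\end{equation}
Solving for $x\geq1$ turns \eqref{eq-threshold} into $n\geq n_0(k,t)$, where
\[
n_0(k,t)=t+\frac12\left(\sqrt{(4t+9)(k-t)^2-(4t+6)(k-t)+1}-(k-t)+3\right).
\]

Frankl and Wang showed that, for large $t$, this comparison decides whether the $t$-star is optimal.

\begin{theorem}[\cite{FW26}]\label{thm-FW}
Let $t\geq42$ and $n>k\geq t+2$.
\begin{itemize}
\item[(i)] If $n\geq k+1+\sqrt{\frac{t+3}{1.696}}\,(k-t-1)$, then $g(n,k,3,t)=\max\{|\ha_0|,|\ha_1|\}$.
\item[(ii)] The equality $g(n,k,3,t)=\binom{n-t}{k-t}$ holds exactly when $n\geq n_0(k,t)$.
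\end{itemize}
\end{theorem}

Their proof splits a shifted family according to the traces on $[t+3]$ and estimates the parts, in several cases, by lattice path bounds and cross-intersection theorems. Later Kupavskii and Shubin proved a complete intersection theorem for every $r$; see also Ma \cite{Ma} and, for non-uniform families, Frankl, Wang, Yang and Zhang \cite{FWYZ}. For $r=3$ it reads as follows.

\begin{theorem}[\cite{KS}]\label{thm-KS}
If $k\geq t\geq1$ and $n\geq 2k-t$, then $g(n,k,3,t)=\max_s|\ha_s|$.
\end{theorem}

Together with a comparison of the numbers $|\ha_s|$, this gives the shortest route to Theorem \ref{thm-FW} that we know of in the literature. The proof in \cite{KS} projects away $r$ coordinates at a time, and the loss in each step has to be measured against the exact difference of two consecutive Frankl families. This requires coupled random completions, a deletion rule based on marked points, an analysis of the tuples surviving the deletions, and a unimodality lemma.

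We show that none of this is needed for Theorem \ref{thm-FW}, by giving a direct proof of the next two statements.

\begin{theorem}\label{thm-main}
Let $t\geq28$, $k\geq t+2$ and $n\geq k+\sqrt{\frac{t+4}{2}}\,(k-t-1)$. Then
\[
g(n,k,3,t)=\max\{|\ha_0|,|\ha_1|\}.
\]
\end{theorem}

\begin{theorem}\label{thm-exact}
Let $t\geq28$ and $n>k\geq t+2$. Then $g(n,k,3,t)=\binom{n-t}{k-t}$ exactly when $n\geq n_0(k,t)$.
\end{theorem}

Since $\frac{t+4}{2}<\frac{t+3}{1.696}$ for $t\geq3$, they contain both parts of Theorem \ref{thm-FW}. They can also be derived from Theorem \ref{thm-KS}, so our contribution is the proof.

The argument follows the generating set method of Ahlswede and Khachatrian \cite{AK}. Both the exchange at the last relevant point $m$ and the averaging over a single point come from there, and $m$ is a variant of the maximal necessary intersection point of Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS}. Lemma \ref{lem-balanced} is a version of \cite[Lemma 3.3]{Ma}; compare also \cite[Lemma 3.2]{FWYZ}. The simplification lies in Section 4. There we discard just the two points $m-1$ and $m$, and we split the affected members according to whether they lie in $\ha_s$, where $m=t+3s$. For $s\geq2$, crude estimates then show that the family can be enlarged.

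\section{Tools of the Proofs}

Call $\hf\subset\binom{[n]}{k}$ \emph{shifted} if $(F\setminus\{j\})\cup\{i\}\in\hf$ whenever $F\in\hf$, $j\in F$, $i\notin F$ and $i<j$. The shifting operation of Erd\H{o}s, Ko and Rado yields the following.

\begin{proposition}[\cite{EKR}, \cite{F87}]\label{prop-shift}
Some 3-wise $t$-intersecting family $\hf\subset\binom{[n]}{k}$ of size $g(n,k,3,t)$ is shifted.
\end{proposition}

From now on $\hf$ is such a family. A \emph{triple} consists of three members of $\hf$, not necessarily distinct. The next lemma is due to Frankl; we include its proof.

\begin{lemma}[{\cite[Proposition 8.1]{F87}}]
For every triple $F_1,F_2,F_3$ there is $p\in[n]$ with
\begin{equation}\label{eq-rank}
p-d_{F_1}(p)-d_{F_2}(p)-d_{F_3}(p)\geq t.
\end{equation}
\end{lemma}

\begin{proof}
Note that \eqref{eq-rank} forces the three sets to have $t$ common points in $[p]$. We use induction on the sum of all their elements. Let $j$ be the $t$-th smallest common point. If no point of $[j]$ is missed by two of the sets, then $p=j$ works. Otherwise we may assume that $i\notin F_1\cup F_2$ for some $i<j$. Put $F_1'=(F_1\setminus\{j\})\cup\{i\}\in\hf$. By induction $F_1',F_2,F_3$ satisfy \eqref{eq-rank} for some $p$. They have only $t-1$ common points in $[j]$, so $p>j$. Hence $d_{F_1'}(p)=d_{F_1}(p)$, and the same $p$ works for $F_1,F_2,F_3$.
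\end{proof}

The least $p$ satisfying \eqref{eq-rank} is called the \emph{rank} of the triple. The left side of \eqref{eq-rank} is $0$ at $p=0$. It increases by one at each common point and does not increase elsewhere. This gives the following.

\begin{fact}\label{fact-rank}
If $F_1,F_2,F_3$ has rank $p$, then
\[
p\in F_1\cap F_2\cap F_3,\qquad d_{F_1}(p)+d_{F_2}(p)+d_{F_3}(p)=p-t,\qquad |F_1\cap F_2\cap F_3\cap[p]|\geq t.
\]
Whether the rank of a triple exceeds $\ell$ depends only on the traces $F_i\cap[\ell]$.
\end{fact}

For $\hy\subset\hf$, let $\gen{\hy}{\ell}$ consist of all $k$-subsets of $[n]$ that have the same trace on $[\ell]$ as some member of $\hy$. The maximality of $|\hf|$ enters only through the next lemma.

\begin{lemma}[Exchange]\label{lem-exchange}
Let $\hy\subset\hx\subset\hf$ and $\gen{\hx}{\ell}\cap\hf=\hx$. Suppose that every triple in $(\hf\setminus\hx)\cup\hy$ with a member in $\hy$ has $t$ common points in $[\ell]$. Then $|\gen{\hy}{\ell}|\leq|\hx|$.
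\end{lemma}

\begin{proof}
The families $\hf\setminus\hx$ and $\gen{\hy}{\ell}$ are disjoint and their union is 3-wise $t$-intersecting. Thus $|\hf|-|\hx|+|\gen{\hy}{\ell}|\leq|\hf|$.
\end{proof}

\section{Three structural lemmas}

In this section $n,k,t$ are as in Theorem \ref{thm-main}, and we assume $\hf\not\subset\ha_0$. Let $m$ be the largest rank of a triple, and set
\[
c=\sqrt{\frac{t+4}{2}}\geq4,\qquad \rho=\frac{2}{2c-1}\leq\frac27.
\]

\begin{lemma}\label{lem-size}
We have $2m+t\leq3k$, and $|F\cap[m]|\geq t+2$ for every $F\in\hf$.
\end{lemma}

\begin{proof}
A triple of rank $m$ satisfies $3k\geq\sum_i|F_i\cap[m]|=3m-(m-t)$. Next, choose $G\in\hf$ with $d_G(t)\geq1$ and let $p$ be the rank of $F,G,G$. Then $t\leq p\leq m$ and $|F\cap[p]|=p-d_F(p)=t+2d_G(p)\geq t+2$.
\end{proof}

\begin{lemma}\label{lem-density}
Let $\ell<i\leq m$. If all members of $\hy\subset\hf$ contain $i$, then $|\hy|\leq\rho\,|\gen{\hy}{\ell}|$.
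\end{lemma}

\begin{proof}
Partition $\binom{[n]}{k}$ into classes according to the trace $P$ on $[m]\setminus\{i\}$. A class meeting $\hy$ is contained in $\gen{\hy}{\ell}$. By Lemma \ref{lem-size} it has $|P|\geq t+1$, and $m\leq k+\frac{k-t}{2}$. So the proportion of its sets that contain $i$ is
\[
\frac{k-|P|}{n-m+1}\leq\frac{k-t-1}{c(k-t-1)-\frac{k-t}{2}+1}<\rho. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem-balanced}
Let $s=(m-t)/3$. Every member $F$ of a triple of rank $m$ satisfies $d_F(m)=s$. In particular, $s$ is an integer.
\end{lemma}

\begin{proof}
Among the members of triples of rank $m$, let $\hx^+$ consist of those with $d_F(m)>s$ and $\hx^-$ of those with $d_F(m)<s$. All of them contain $m$. Put $\hx=\hx^+\cup\hx^-$.

Suppose that $F'\in\hf$ agrees with $F\in\hx$ on $[m-1]$. Replacing $F$ by $F'$ in a triple of rank $m$ keeps the rank above $m-1$, hence equal to $m$. Thus $m\in F'$ and $F'\in\hx$. This shows $\gen{\hx}{m-1}\cap\hf=\hx$.

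In a triple of rank $m$ the three numbers $d_F(m)$ add up to $3s$, so the triple meets $\hx^+$ if and only if it meets $\hx^-$. Therefore Lemma \ref{lem-exchange} applies with $\ell=m-1$ to both $\hy=\hx^+$ and $\hy=\hx^-$. With Lemma \ref{lem-density} it gives $|\hx^\pm|\leq\rho\,|\gen{\hx^\pm}{m-1}|\leq\rho|\hx|$. As $2\rho<1$, we conclude that $\hx=\emptyset$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-exact}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
It suffices to show that $\hf\subset\ha_0$ or $\hf\subset\ha_1$. Assume $\hf\not\subset\ha_0$ and keep the notation of Section 3, so that $m=t+3s$. If $s\leq1$, then $\hf\subset\ha_1$ by Lemma \ref{lem-size}. We suppose $s\geq2$ and derive a contradiction.

Put $\ell=m-2$, and let $\hx\neq\emptyset$ consist of all members of triples of rank $m-1$ or $m$. By Fact \ref{fact-rank} we have $\gen{\hx}{\ell}\cap\hf=\hx$, and every triple with a member outside $\hx$ has $t$ common points in $[\ell]$. Hence Lemma \ref{lem-exchange} gives
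\begin{equation}\label{eq-exchange}
|\gen{\hy}{\ell}|\leq|\hx|\quad\mbox{if $\hy\subset\hx$ and every triple in $\hy$ has $t$ common points in $[\ell]$.}
\end{equation}
Partition $\hx$ into
\begin{align*}
\hu&=\{F\in\hx\colon d_F(m)>s\},\\
\hv&=\{F\in\hx\colon d_F(m)\leq s,\ d_F(\ell)<s\},\\
\hw&=\{F\in\hx\colon d_F(m)=d_F(\ell)=s\}.
\end{align*}

We first bound $|\hu|$. By Lemma \ref{lem-balanced}, no member of $\hu$ lies in a triple of rank $m$. So each lies in a triple of rank $m-1$ and contains $m-1$. In a triple of rank $m-1$ the numbers $d_F(m)$ add up to at most $(m-1-t)+3<3(s+1)$, so such a triple is not contained in $\hu$. Thus all triples in $\hu$ have rank at most $\ell$. By Lemma \ref{lem-density} and \eqref{eq-exchange},
\begin{equation}\label{eq-U}
|\hu|\leq\rho\,|\gen{\hu}{\ell}|\leq\rho|\hx|.
\end{equation}

Next, for $j\in[\ell]$ let $\hy_j=\hv\cup\{F\in\hw\colon j\notin F\}$. Each member of $\hy_j$ misses at most $s-1$ points of $[\ell]\setminus\{j\}$, a set of size $t+3(s-1)$. So \eqref{eq-exchange} applies to $\hy_j$. The families $\gen{\hv}{\ell}$ and $\gen{\hw}{\ell}$ are disjoint, and each set of the latter lies in $\gen{\hy_j}{\ell}$ for exactly $s$ values of $j$. Since $\frac{\ell}{s}=3+\frac{t-2}{s}\leq c^2$, averaging over $j$ yields
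\begin{equation}\label{eq-average}
|\gen{\hv}{\ell}|+\frac{1}{c^2}\,|\gen{\hw}{\ell}|\leq|\hx|.
\end{equation}

Every member of $\hv$ contains $m-1$ or $m$, so two applications of Lemma \ref{lem-density} give
\[
|\hv|\leq2\rho\,|\gen{\hv}{\ell}|\leq\frac47\,|\gen{\hv}{\ell}|\leq\frac{c^2}{(c+1)^2}\,|\gen{\hv}{\ell}|.
\]
Every member of $\hw$ contains both $m-1$ and $m$. A set in $\gen{\hw}{\ell}$ contains exactly $a=k-t-2s+2$ of the $b=n-\ell$ points outside $[\ell]$. Here $a\geq2$ by Lemma \ref{lem-size}, and
\[
b-a=n-k-s\geq c(k-t-1)-s=ca+c(2s-3)-s\geq ca.
\]
Therefore
\[
|\hw|\leq\frac{a(a-1)}{b(b-1)}\,|\gen{\hw}{\ell}|\leq\frac{1}{(c+1)^2}\,|\gen{\hw}{\ell}|.
\]
By \eqref{eq-average}, these two bounds give $|\hv|+|\hw|\leq\frac{c^2}{(c+1)^2}|\hx|$. Adding \eqref{eq-U} and dividing by $|\hx|$, we obtain
\[
1\leq\frac{2}{2c-1}+\frac{c^2}{(c+1)^2},
\]
that is, $4c^2-1\leq2(c+1)^2$. This is false for $c\geq4$.
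\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
If $n<n_0(k,t)$, then $g(n,k,3,t)\geq|\ha_1|>|\ha_0|$. Now let $n\geq n_0(k,t)$, so that \eqref{eq-threshold} holds and $|\ha_1|\leq|\ha_0|$. Since $c=\sqrt{(t+4)/2}\geq4$, we have $c(c+3)\leq2c^2-4=t$. If $x<c(y-1)$, then
\[
(x-1)(x+3y-2)<c(y-1)\cdot(c+3)y\leq ty(y-1),
\]
contrary to \eqref{eq-threshold}. Hence $n-k\geq c(k-t-1)$, and Theorem \ref{thm-main} gives $g(n,k,3,t)=|\ha_0|$.
\end{proof}

\section{Concluding remarks}

The coefficient $c=\sqrt{(t+4)/2}$ in Theorem \ref{thm-main} cannot be replaced by $c-2$. Indeed, fix $t$ and let $k\to\infty$ with $(n-k)/k\to\lambda>0$. Counting $\ha_2\setminus\ha_1$ and $\ha_1\setminus\ha_2$ by their traces on $[t+6]$ gives
\[
\frac{|\ha_2|-|\ha_1|}{\binom nk}\longrightarrow\frac{\lambda^2}{(1+\lambda)^{t+6}}\left(\binom{t+3}{2}-(t+3)(\lambda^2+3\lambda)-\lambda\right).
\]
For $\lambda=c-2$ the last factor equals $(t+3)(c+1)-(c-2)>0$. So for large $k$ we have $|\ha_2|>|\ha_1|>|\ha_0|$, the second inequality coming from the proof of Theorem \ref{thm-exact}.

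Frankl and Wang \cite{FW26} also prove a separate Hilton-Milner-type result, for families that are contained in no $t$-star. We have not treated that problem, since an exchange may turn such a family into a subfamily of a $t$-star.

\end{document}
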